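\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pt}{pt}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Pairing monomials via ordered bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antor expressed the standard bilinear form of an ADE quantum group, evaluated at two monomials, in terms of intersections of spaces of quiver representations. His proof passes through Lusztig's categorification by perverse sheaves. We derive the formula in about a page from the definition of the form, by counting the pairs on which two orderings of a basis disagree. We also give a short proof of his more general formula for Ext groups of Springer type sheaves, which needs neither double cosets nor the decomposition theorem.
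\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
The positive part $U^+$ of a quantum group of finite ADE type has bases of three kinds: PBW bases, bases of monomials in divided powers of the generators, and Lusztig's canonical basis \cite{Lus90}. Antor \cite{Ant} showed that the transition matrices between them can be recovered by linear algebra from the Gram matrix of a suitable monomial basis. To make this into an algorithm, he proved a closed formula for the entries of the Gram matrix. The purpose of this note is to simplify the proof of that formula, and of the geometric theorem from which he deduced it.

\subsection*{The standard bilinear form}
Let $Q$ be an orientation of the Dynkin diagram, with vertex set $I$, and fix $\bv\in\mathbb{N}[I]$. The group $\GL_{\bv}=\prod_i \GL_{\bv_i}$, with Weyl group $S_{\bv}=\prod_i S_{\bv_i}$, acts on
\[
R_{\bv}=\bigoplus_{i\to j}\Hom(\CC^{\bv_i},\CC^{\bv_j}).
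\]
A pair $(\bi,\ba)\in I^m\times\mathbb{N}^m$ has weight $\bv$ if $\sum_k a_ki_k=\bv$. Such a pair determines a monomial
\[
E_{\bi,\ba}=\frac{E_{i_1}^{a_1}\cdots E_{i_m}^{a_m}}{[\ba]!}\in U^+,\qquad [\ba]!=[a_1]!\cdots[a_m]!.
\]
Once a Borel subgroup $B\subset\GL_{\bv}$ is chosen, it also determines the subspace $R_{\bi,\ba}\subset R_{\bv}$ of representations preserving the $B$-stable flag of type $(\bi,\ba)$ (see Section~\ref{sec:flags}). Antor's formula \cite[Corollary 4.10]{Ant} reads as follows.

\begin{theorem*}[Theorem~\ref{thm:main}]
For any two pairs $(\bi,\ba)$ and $(\bi',\ba')$ of weight $\bv$,
\[
(E_{\bi,\ba},E_{\bi',\ba'})=v^{-\dim R_{\bi,\ba}-\dim R_{\bi',\ba'}}\,\frac{\prod_{i\in I}(1-v^{-2})^{-\bv_i}}{[\ba]!\,[\ba']!}\sum_{w\in S_{\bv}}v^{2(l(w)+\dim R_{\bi,\ba}\cap{}^wR_{\bi',\ba'})}.
\]
\end{theorem*}

Our proof works for every quiver without loops. A monomial amounts to an ordering of a basis of $\CC^{\bv}$, and its subspace consists of the representations that are triangular for this ordering. Unwinding the definition of the form gives a sum over $S_{\bv}$ whose exponents are weighted counts of the pairs of basis vectors on which two orderings disagree. The pairs at a single vertex contribute $2l(w)$. The other pairs contribute $-1$ for each matrix unit lying in exactly one of $R_{\bi,\ba}$ and ${}^wR_{\bi',\ba'}$. This is the whole argument.

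\subsection*{Ext groups}
In \cite{Ant} the theorem above is a consequence of a statement about an arbitrary connected reductive group $G\supset B\supset T$ with Weyl group $W$. Let $V$ be a representation of $G$. For $i=1,2$, let $P_i\supset B$ be a parabolic subgroup, $V_i\subset V$ a $P_i$-stable subspace, and $\bS_{P_i,V_i}$ the direct image of the constant perverse sheaf along $G\times^{P_i}V_i\to V$. We reprove this statement \cite[Theorem 4.8]{Ant} as well.

\begin{theorem*}[Theorem~\ref{thm:ext}]
With $\chi_v$ denoting the normalized Poincar\'e polynomial,
\[
\sum_{k}\dim\Hom^k(\bS_{P_1,V_1},\bS_{P_2,V_2})\,v^{-k}
=\frac{v^{-\dim V_1-\dim V_2}\,(1-v^{-2})^{-\dim T}}{\chi_v(P_1/B)\,\chi_v(P_2/B)}\sum_{w\in W}v^{2(l(w)+\dim V_1\cap{}^wV_2)}.
\]
\end{theorem*}

The proof is independent of the first one but follows the same plan. We clear denominators at the outset, which here means replacing $P_i$ by $B$ while keeping $V_i$. Each $w\in W$ then indexes one stratum of a Steinberg variety, and every stratum has the equivariant cohomology $H^*_T(\pt)$.

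\subsection*{Earlier work}
Antor stratifies the parabolic Steinberg variety by double cosets. He computes the Poincar\'e series of each $G$-orbit in $G/P_1\times G/P_2$ by lifting it to $G/B\times G/B$, stratifying a second time and applying the decomposition theorem \cite[Lemma 4.7]{Ant}. He then transfers the result to $U^+$ through Lusztig's categorification theorem \cite[13.2.11]{Lus93}. Our proof of the first theorem uses none of these steps. Our proof of the second keeps a single stratification, namely the Borel case of his argument, which follows the method of Chriss and Ginzburg \cite{CG}. The orbit computation disappears because we pass to $B$ before stratifying. The splitting that permits this (Lemma~\ref{lem:split}) is an instance of the Leray--Hirsch theorem. It also occurs, with a different proof, in Sauter's comparison of parabolic and Borel extension algebras \cite[proof of Lemma 1]{Sau}.

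Other closed formulas for the pairing of monomials are known. Reineke \cite{Rei} derived a sum over integer matrices from the definition of the form. Shoji and Zhou \cite[Theorem 5.20]{SZ} obtained a formula covering non-symmetric types from the Mackey formula for KLR algebras. They report their referee's observation that it also follows directly from the basic properties of the form \cite[Remark 5.21]{SZ}; our account of these two results is based on the introduction of \cite{SZ}. We therefore claim no novelty for arguing from the definition. Nor is the intermediate identity \eqref{eq:words} new: it is familiar from quantum shuffles \cite{Ros,Lec} and from the diagrammatic description of the form \cite[\S 2]{KL}, and we include its short proof. The point made here is that Antor's formula agrees with \eqref{eq:words} summand by summand, for an elementary reason. Dimension counts of the same kind match the gradings in the geometric realization of KLR algebras \cite{VV}.

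\section{Quantum groups}
This section contains the definitions that enter the first theorem. Let $Q$ be any finite quiver without loops, with vertex set $I$. Define a symmetric bilinear form on $\mathbb{Z}[I]$ by letting $i\cdot i=2$ and, for $i\neq j$, letting $-i\cdot j$ be the number of arrows between $i$ and $j$ in either direction. We put $[a]!=\prod_{s=1}^a\frac{v^s-v^{-s}}{v-v^{-1}}$.

\subsection{The bilinear form}
Let $U^+$ be the positive part of the associated quantum group, the algebra $\mathbf{f}$ of \cite[\S 1.2]{Lus93}. It is an $\mathbb{N}[I]$-graded $\mathbb{Q}(v)$-algebra generated by elements $E_i$ of degree $|E_i|=i$. Give $U^+\otimes U^+$ the product defined on homogeneous elements by
\begin{equation}\label{eq:twist}
(u_1\otimes u_2)(u_1'\otimes u_2')=v^{|u_2|\cdot|u_1'|}\,u_1u_1'\otimes u_2u_2'.
\end{equation}
The coproduct is the algebra homomorphism $r:U^+\to U^+\otimes U^+$ with $r(E_i)=E_i\otimes1+1\otimes E_i$. By its definition \cite[1.2.3]{Lus93}, the standard bilinear form makes elements of different degrees orthogonal and satisfies
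\begin{equation}\label{eq:form}
(1,1)=1,\qquad (E_i,E_i)=(1-v^{-2})^{-1},\qquad (u,u'u'')=(r(u),u'\otimes u''),
\end{equation}
where tensors are paired factor by factor. Nothing else about $U^+$ will be used.

\subsection{Flags and matrix units}\label{sec:flags}
Fix $\bv\in\mathbb{N}[I]$, put $n=\sum_i\bv_i$, and let $T\subset B\subset\GL_{\bv}$ be a maximal torus and a Borel subgroup. Choose an ordered basis $X_i$ of each $\CC^{\bv_i}$ so that $T$ is diagonal and $B$ is lower triangular. The $B$-stable subspaces of $\CC^{\bv_i}$ are then the spans of the final segments of $X_i$. Let $X=\bigsqcup_iX_i$ be the resulting basis of $\CC^{\bv}=\bigoplus_i\CC^{\bv_i}$, and write $|x|=i$ for $x\in X_i$. The Weyl group $S_{\bv}$ consists of the permutations of $X$ preserving each $X_i$, and $l(w)$ is the total number of inversions of $w$ on the sets $X_i$.

For an arrow $h:i\to j$ and $x\in X_i$, $y\in X_j$, let $e_{h,x,y}\in R_{\bv}$ be the matrix unit which sends $x$ to $y$ along $h$. The matrix units form a basis of $R_{\bv}$. The group $S_{\bv}$ acts by $w\cdot e_{h,x,y}=e_{h,wx,wy}$, and we write ${}^wR$ for the image of a subspace $R$ under $w$.

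For $(\bi,\ba)$ of weight $\bv$, let $\CC^{\bv}=F^0\supset\dots\supset F^m=0$ be the unique $B$-stable flag of $I$-graded subspaces in which $F^{k-1}/F^k$ has dimension $a_k$ and is concentrated at the vertex $i_k$. The space $R_{\bi,\ba}$ consists of those elements of $R_{\bv}$ for which every $F^k$ is a subrepresentation.

\section{An elementary proof of the pairing formula}

An \emph{ordering} is a sequence $\bx=(x_1,\dots,x_n)$ listing each element of $X$ once. We attach to it
\[
E_{\bx}=E_{|x_1|}\cdots E_{|x_n|},\qquad R_{\bx}=\operatorname{span}\{e_{h,x,y}\mid x\text{ precedes }y\text{ in }\bx\}.
\]
For $w\in S_{\bv}$ put $w\bx=(wx_1,\dots,wx_n)$, so that ${}^wR_{\bx}=R_{w\bx}$.

The \emph{ordering of} a pair $(\bi,\ba)$ of weight $\bv$ consists of $m$ blocks: the first $a_1$ elements of $X_{i_1}$, then the first $a_2$ unused elements of $X_{i_2}$, and so on. It lists each $X_i$ in increasing order.

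\begin{lemma}\label{lem:ordering}
If $\bx$ is the ordering of $(\bi,\ba)$, then $E_{\bx}=[\ba]!\,E_{\bi,\ba}$ and $R_{\bx}=R_{\bi,\ba}$.
\end{lemma}

\begin{proof}
The first equality is the definition of $E_{\bi,\ba}$. The space $F^k$ is spanned by the blocks after the $k$th. Hence $R_{\bi,\ba}$ is spanned by the $e_{h,x,y}$ for which $y$ is not in an earlier block than $x$. Since $Q$ has no loops, $x$ and $y$ lie in different blocks, so this condition says that $x$ precedes $y$.
\end{proof}

\begin{theorem}\label{thm:main}
For any two pairs $(\bi,\ba)$ and $(\bi',\ba')$ of weight $\bv$,
\[
(E_{\bi,\ba},E_{\bi',\ba'})=v^{-\dim R_{\bi,\ba}-\dim R_{\bi',\ba'}}\,\frac{\prod_{i\in I}(1-v^{-2})^{-\bv_i}}{[\ba]!\,[\ba']!}\sum_{w\in S_{\bv}}v^{2(l(w)+\dim R_{\bi,\ba}\cap{}^wR_{\bi',\ba'})}.
\]
\end{theorem}

\begin{proof}
Let $\bx$ and $\bx'$ be the orderings of the two pairs. For $w\in S_{\bv}$, let $D_w$ be the set of pairs $\{x,y\}\subset X$ which occur in opposite orders in $\bx$ and $w\bx'$, and put
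\[
d_w=\sum_{\{x,y\}\in D_w}|x|\cdot|y|.
\]

Expand $r(E_{\bx})=\prod_k(E_{|x_k|}\otimes1+1\otimes E_{|x_k|})$ and keep the terms whose first factor has degree $i$. By \eqref{eq:twist} and \eqref{eq:form}, we get for every $u\in U^+$
\[
(E_{\bx},E_iu)=(1-v^{-2})^{-1}\sum_{k:\,|x_k|=i}v^{\sum_{j<k}|x_j|\cdot|x_k|}\,(E_{|x_1|}\cdots\widehat{E_{|x_k|}}\cdots E_{|x_n|},u).
\]
This rule holds for products of generators of any length. Apply it $n$ times to $(E_{\bx},E_{\bx'})$. A term of the result is a way of deleting the entries of $\bx$ one by one so that the $t$th deleted entry lies in $X_{|x'_t|}$. The possible orders of deletion are thus the orderings $w\bx'$, one for each $w\in S_{\bv}$. Deleting $y$ contributes a factor $v^{|x|\cdot|y|}$ for each $x$ which precedes $y$ in $\bx$ and is deleted after $y$. Therefore
\begin{equation}\label{eq:words}
(E_{\bx},E_{\bx'})=(1-v^{-2})^{-n}\sum_{w\in S_{\bv}}v^{d_w}.
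\end{equation}

It remains to evaluate $d_w$. Both $\bx$ and $\bx'$ list each $X_i$ in increasing order. So the pairs in $D_w$ with $|x|=|y|$ are the inversions of $w^{-1}$, and they contribute $2l(w)$. If $|x|\ne|y|$, then $-|x|\cdot|y|$ is the number of matrix units of the form $e_{h,x,y}$ or $e_{h,y,x}$. Such a unit lies in exactly one of $R_{\bx}$ and $R_{w\bx'}$ if and only if $\{x,y\}\in D_w$. As both spaces are spanned by matrix units, we obtain
\begin{equation}\label{eq:exponent}
d_w=2l(w)-\bigl(\dim R_{\bx}+\dim R_{\bx'}-2\dim R_{\bx}\cap{}^wR_{\bx'}\bigr).
\end{equation}
Substitute \eqref{eq:exponent} into \eqref{eq:words} and apply Lemma~\ref{lem:ordering}.
\end{proof}

\begin{remark}
The same proof applies to an arbitrary Cartan datum $(I,\cdot)$ in the sense of \cite[1.1.1]{Lus93}, symmetric or not. Take for $Q$ any quiver without loops having $-i\cdot j$ arrows between distinct vertices $i$ and $j$, and put $v_i=v^{i\cdot i/2}$. In the statement, $(1-v^{-2})^{-\bv_i}$ becomes $(1-v_i^{-2})^{-\bv_i}$, a quantum factorial belonging to the vertex $i$ is evaluated at $v_i$, and $2l(w)$ becomes $\sum_i(i\cdot i)\,l(w_i)$ for $w=(w_i)_{i\in I}$.
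\end{remark}

\section{A short proof of the Ext formula}
We turn to the second theorem of the introduction. Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Notation}
Now $G$ denotes a connected complex reductive group, $T\subset B$ a maximal torus and a Borel subgroup, and $W$ the Weyl group. Translates and conjugates by a lift $\dot w$ of $w\in W$ are indicated by a left superscript $w$.

We work in the equivariant derived categories $D^b_G(Y)$ with complex coefficients, and use the usual adjunctions and base change isomorphisms \cite{BL}. We write $\one_Y$ for the constant sheaf, $\omega_Y$ for the dualizing complex, and $\Hom^k(\mathcal F,\mathcal G)$ for $\Hom(\mathcal F,\mathcal G[k])$. For $Y$ smooth and connected we have $\omega_Y=\one_Y[2\dim Y]$, and we set
\[
\chi_v(Y)=\sum_k\dim H^k(Y)\,v^{\dim Y-k}.
\]
For $f=\sum_k f_kv^k\in\mathbb{N}[v,v^{-1}]$, put $f\cdot\mathcal F=\bigoplus_k\mathcal F[k]^{\oplus f_k}$. Besides the Bruhat decomposition, we need two standard facts.
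\begin{itemize}
\item[(a)] If $H$ is a closed subgroup with $T\subset H\subset B$ and $M$ is a representation of $H$, then $H^*_G(G\times^HM)\cong H_H^*(M)\cong H^*_T(\pt)$, because $M$ and $H/T$ are affine spaces. This is a polynomial ring on $\dim T$ generators of degree $2$.
\item[(b)] If $P\supset B$ is parabolic, then $P/B$ is the flag variety of a Levi factor. Its cohomology ring is generated by the first Chern classes of the line bundles $P\times^B\CC_\lambda$, where $\lambda$ runs through the characters of $B$ \cite{Bor}.
\end{itemize}

\subsection{Reduction to the Borel subgroup}
Fix a finite-dimensional representation $V$ of $G$. For a parabolic subgroup $P\supset B$ and a $P$-stable subspace $M\subset V$, the action map $\mu:G\times^PM\to V$ is proper. Put
\[
\bS_{P,M}=\mu_*\one_{G\times^PM}[\dim G/P+\dim M]\in D^b_G(V).
\]
The next lemma plays the role of the identity $E_{\bx}=[\ba]!\,E_{\bi,\ba}$.

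\begin{lemma}\label{lem:split}
There is an isomorphism $\bS_{B,M}\cong\chi_v(P/B)\cdot\bS_{P,M}$.
\end{lemma}

\begin{proof}
The projection $p:G\times^BM\to G\times^PM$ is proper with fibers $P/B$. On every fiber, the $G$-equivariant line bundle $G\times^B(M\times\CC_\lambda)$ restricts to $P\times^B\CC_\lambda$. By (b), there are classes $c_j\in H_G^{k_j}(G\times^BM)$ which restrict to a basis of the cohomology of every fiber. They define a morphism $\bigoplus_j\one[-k_j]\to p_*\one$ in $D^b_G(G\times^PM)$. By proper base change it is an isomorphism on all stalks, hence an isomorphism. Shift it by $\dim G/B+\dim M$, push it forward to $V$, and note that $\sum_jv^{\dim P/B-k_j}=\chi_v(P/B)$.
\end{proof}

\begin{theorem}\label{thm:ext}
For $i=1,2$, let $P_i\supset B$ be a parabolic subgroup and $V_i\subset V$ a $P_i$-stable subspace. Then, in $\mathbb{Z}((v^{-1}))$,
\[
\sum_{k}\dim\Hom^k(\bS_{P_1,V_1},\bS_{P_2,V_2})\,v^{-k}
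=\frac{v^{-\dim V_1-\dim V_2}\,(1-v^{-2})^{-\dim T}}{\chi_v(P_1/B)\,\chi_v(P_2/B)}\sum_{w\in W}v^{2(l(w)+\dim V_1\cap{}^wV_2)}.
\]
\end{theorem}

\begin{proof}
Shifting the first or the second argument by $[1]$ multiplies the left side by $v^{-1}$ or $v$, respectively. By Poincar\'e duality, $\chi_v(P_i/B)$ is invariant under $v\mapsto v^{-1}$. Lemma~\ref{lem:split} therefore reduces the theorem to the case $P_1=P_2=B$.

Let $\mu_i:G\times^BV_i\to V$ be the action maps and $N_i=\dim G/B+\dim V_i$. The fiber product of $\mu_1$ and $\mu_2$ is
\[
Z=\{(g_1B,g_2B,z)\in G/B\times G/B\times V\mid z\in g_1V_1\cap g_2V_2\}.
\]
We have $\bS_{B,V_1}=\mu_{1!}\one[N_1]$ and $\bS_{B,V_2}=\mu_{2*}\omega[-N_2]$, so adjunction and base change give
\begin{equation}\label{eq:steinberg}
\Hom^k(\bS_{B,V_1},\bS_{B,V_2})\cong\Hom^{k-N_1-N_2}(\one,\mu_1^!\mu_{2*}\omega)\cong H_G^{k-N_1-N_2}(Z,\omega_Z).
\end{equation}
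The part of $Z$ lying over the $G$-orbit of $(B,\dot wB)$ is
\[
Z_w\cong G\times^{B\cap{}^wB}(V_1\cap{}^wV_2),
\]
which is smooth of dimension $\dim G/B+l(w)+\dim V_1\cap{}^wV_2$. By (a),
\[
H_G^j(Z_w,\omega_{Z_w})\cong H_T^{j+2\dim Z_w}(\pt),
\]
and this vanishes for odd $j$. Build $Z$ by adding the $Z_w$ one at a time, in order of increasing length. Each partial union is closed, so adding $Z_w$ to a partial union $Y$ gives a long exact sequence
\[
\cdots\to H^j_G(Y,\omega)\to H^j_G(Y\cup Z_w,\omega)\to H^j_G(Z_w,\omega)\to H^{j+1}_G(Y,\omega)\to\cdots.
\]
By induction all terms of odd degree vanish, and the dimensions in even degrees add up. Hence \eqref{eq:steinberg} has dimension $\sum_w\dim H_T^{k+d_w}(\pt)$, where now
\[
d_w=2\dim Z_w-N_1-N_2=2l(w)+2\dim V_1\cap{}^wV_2-\dim V_1-\dim V_2.
\]
The theorem follows, since $\sum_k\dim H_T^{k+d_w}(\pt)\,v^{-k}=v^{d_w}(1-v^{-2})^{-\dim T}$.
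\end{proof}

\begin{remark}
In \cite[Theorem 4.8]{Ant}, the factor $(1-v^{-2})^{-\dim T}$ is written as $v^{-\dim G/B}\chi_v^G(G/B)$, which by definition is $\sum_k\dim H^k_G(G/B)\,v^{-k}$. The two expressions agree by (a).
\end{remark}

\section{Examples in type A}
We illustrate \eqref{eq:words} and \eqref{eq:exponent} on the two pairings that are worked out in \cite[\S 5]{Ant}.

\subsection{Example: \texorpdfstring{$\bv=(2,2)$}{v=(2,2)}}
Take the quiver $1\to2$, with $X_1=\{p_1<p_2\}$ and $X_2=\{q_1<q_2\}$. We pair the monomial $E_2E_1^{(2)}E_2$ with itself. Its ordering is $\bx=(q_1,p_1,p_2,q_2)$, and $R_{\bx}$ is spanned by the matrix units $p_1\mapsto q_2$ and $p_2\mapsto q_2$. The four summands are as follows.
\[
\begin{array}{c|c|c|c|c}
w\bx & D_w & d_w & l(w) & \dim R_{\bx}\cap{}^wR_{\bx}\\ \hline
(q_1,p_1,p_2,q_2) & \text{no pairs} & 0 & 0 & 2\\
(q_1,p_2,p_1,q_2) & \text{only }\{p_1,p_2\} & 2 & 1 & 2\\
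(q_2,p_1,p_2,q_1) & \text{all pairs except }\{p_1,p_2\} & -2 & 1 & 0\\
(q_2,p_2,p_1,q_1) & \text{all pairs} & 0 & 2 & 0
\end{array}
\]
Every row satisfies \eqref{eq:exponent}. The sum $\sum_wv^{d_w}=(v+v^{-1})^2$ cancels against the two factorials, so the pairing equals $(1-v^{-2})^{-4}$, as in \cite[\S 5.1]{Ant}.

\subsection{Example: \texorpdfstring{$\bv=(1,2,1)$}{v=(1,2,1)}}
Take the quiver $1\to2\to3$, with $X_1=\{p\}$, $X_2=\{q_1<q_2\}$ and $X_3=\{s\}$. The monomials $E_2^{(2)}E_3E_1$ and $E_2E_1E_2E_3$ have the orderings $\bx=(q_1,q_2,s,p)$ and $\bx'=(q_1,p,q_2,s)$. For $w=1$, the set $D_w$ consists of $\{p,q_2\}$ and $\{p,s\}$, so $d_w=-1$. For the transposition, it consists of $\{q_1,q_2\}$, $\{p,q_1\}$ and $\{p,s\}$, so $d_w=1$. In both cases $R_{\bx}$ is a hyperplane in ${}^wR_{\bx'}$, in agreement with \eqref{eq:exponent}. Dividing by $[2]!$ gives $(1-v^{-2})^{-4}$, as in \cite[\S 5.2]{Ant}.

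\end{document}
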